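\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{Optimal mechanism for the sale of a durable good\\ when messages can be sealed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who commits only to the current period's mechanism faces a buyer with finitely many possible values for a durable good. The game is that of Doval and Skreta (2024), except that the buyer may decline to read part of a mechanism's output. We determine the limit sets of equilibrium trading dates and profits as the players become patient. Coase's conjecture fails whenever the monopoly profit exceeds the lowest value. The seller's best payoff is the value of a linear program and has a closed form when there are two values. For every distribution it is at least a fraction $1-1/e$ of the commitment profit, and this constant is sharp. No mediator or long-term contract is used.
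\end{abstract}

\section{Introduction}

We ask how much a durable-good seller can earn if he commits to a mechanism for one period at a time. Doval and Skreta (2024) answer this question for a buyer with two possible values and mechanisms whose output both parties observe. Posted prices are then optimal, and a patient seller's profit falls to the lower value, as Coase (1972) conjectured. We allow any finite number of values and give the buyer one more action. The output of a mechanism may have a \emph{sealed} part, which the seller sees and which the buyer may either read or publicly leave unread. The seller cannot hide anything from a buyer who wants to see it. Mechanisms have no memory and bind for one period only.

Theorem \ref{thm:main} solves this game in the patient limit. Let $a>0$ be the lowest value and $\Pi>a$ the profit under full commitment. The seller's equilibrium payoffs converge to an interval $[a,W]$, where $W$ is the value of a linear program, and
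\[
\Pi-a\log(\Pi/a)\;\le\;W\;<\;\Pi .
\]
Hence, in his best equilibrium, the seller keeps at least $1-1/e\approx63\%$ of the commitment profit. No larger constant holds for all distributions. For example, if the value is $1$ or $10$ with equal probability, commitment yields $5$, the game of Doval and Skreta yields $1$, and ours yields up to $3.77$.

When outputs are public, a high-value buyer can start to imitate a low-value buyer at any date, whatever she reported earlier. A sealed message removes this option. The first mechanism gives the seller a sealed list of passwords, and gives the buyer only those that match her report. She is then bound to a report that the seller has not seen, and he learns it gradually as she presents her passwords. Some high-value buyers remain in the market and pay a high price later. This revenue makes it worth the seller's while to keep the low-value buyers waiting.

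The proof has three steps. First, in every equilibrium the seller can secure $a$ at every date, and the buyer can imitate another type and leave at any date. These two facts give the constraints of the program. Second, we construct equilibria in which the buyer reads everything, and bound their delay uniformly over the beliefs we need. Third, we use these equilibria and the passwords to approximate every feasible point of the program. The equilibria are exact and sequential, and the seller may deviate to any mechanism, sealed or not, at any date.

The result has two implications. The optimality of posted prices under limited commitment depends on the buyer's being \emph{obliged} to see the output. Moreover, one-period mechanisms are as good as any selling procedure that shares the two properties in the first step, including procedures run by a mediator.

\paragraph{Related Literature:} The closest papers, besides Doval and Skreta (2022, 2024), overturn Coase's conjecture for two values by giving the seller a device that outlasts the period. Brzustowski, Georgiadis-Harris, and Szentes (2023) allow dynamic contracts that he may redeploy or abandon, and bound his payoff away from the low value. Lomys and Yamashita (2022) introduce a mediator who stores the buyer's report and makes recommendations in every period. They find that the optimum consists of an initial discount, a high price, and a deadline, and they discuss unmediated implementation. The deadline plan in Section \ref{sec:main} is a continuous-time version of theirs, and we claim no novelty for its form. Our contributions are the implementation inside the mechanism-selection game, the characterization for all finite distributions, and the sharp comparison with commitment.

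Several tools come from the literature on Coasian bargaining (Fudenberg, Levine, and Tirole, 1985; Gul, Sonnenschein, and Wilson, 1986). Coasian play serves as a threat in Ausubel and Deneckere (1989), and Liu, Mierendorff, Shi, and Zhong (2019) replace sequential rationality by a floor on continuation revenue. Whitmeyer (2026) proves existence, a revenue floor, and a Coasian bound for menus over many goods. Our Lemma \ref{lem:floor} uses the same accounting of surplus as his floor, adapted to a privately informed seller. Feinberg and Skrzypacz (2005) obtain delay from exogenous private information of the seller.

Replacing a mediator by codes goes back to Forges (1990). Our passwords resemble the commitment scheme of Rivest (1999), and likewise need no computational assumption. Bester and Strausz (2007) introduce noisy communication into contracting with limited commitment. Attar, Bozzoli, and Strausz (2025) use private signals to protect a long-term contract from renegotiation.

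\paragraph{Organization} Section \ref{sec:model} sets up the game and Section \ref{sec:main} states the results. Section \ref{sec:opt} studies the program, Section \ref{sec:proof} constructs the equilibria, and Section \ref{sec:concl} discusses what remains open. The appendices contain the remaining proofs.

\section{Model}\label{sec:model}

\textbf{Primitives:} A seller (he) has one unit of a good that is worthless to him. A buyer (she) privately knows her value, which is $v_i$ with probability $f_i>0$, where $0<v_1<\dots<v_n$. Write
\[
a=v_1,\qquad b=v_n,\qquad Q_l=\sum_{i\ge l}f_i,\qquad \Pi=\max_l v_lQ_l .
\]
An allocation $(q,x)\in\{0,1\}\times[-B,B]$, where $B\ge b$ is fixed, gives the buyer $vq-x$ and the seller $x$. The game ends when $q=1$. Periods are $k=0,1,\dots$, and the common discount factor is $\delta\in(0,1)$. We put $\Delta=-\log\delta$ and say that period $k$ takes place at \emph{date} $k\Delta$.

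\textbf{Mechanisms:} A mechanism has finite sets of inputs, open messages, and sealed messages, all drawn from a fixed countable alphabet. It assigns to each input a finitely supported lottery over an open message, a sealed message, and an allocation. The seller may choose any such mechanism. He supplies no input to it.

\textbf{Timing:} In each period the seller offers a mechanism. If the buyer rejects it, the allocation is $(0,0)$. If she participates, she privately sends an input. If there is more than one possible sealed message, she chooses at the same time whether to read it. Both players observe her participation and reading decisions, the open message, and the allocation. The seller observes the sealed message, and the buyer does so only if she chose to read. With compulsory reading, this is the game of Doval and Skreta (2024) with finite messages and bounded payments.

\textbf{Strategies and beliefs:} The public history consists of everything that both players have observed. Only finitely many nodes share a public history. Strategies are behavioral, and the seller's has finite support at each information set.

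\textbf{Solution concept:} An \emph{equilibrium} is a sequential equilibrium (Kreps and Wilson, 1982). Strategies are optimal at every information set. Beliefs are limits of those given by Bayes' rule under a sequence of strictly positive weights on actions, converging to the equilibrium probabilities. Since the seller has uncountably many actions, the weights need not sum to one. We also consider priors without full support, and then put such weights on the draw of the value as well.

\subsection{A floor on the seller's payoff}

Call a node \emph{regular} if its value has positive prior probability and all of the buyer's past actions had positive probability. Call an information set of the seller regular if it contains a regular node. His own past actions carry the same weight at all its nodes. His belief there is therefore given by Bayes' rule over the regular nodes, even if he has deviated.

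\begin{lemma}\label{lem:floor}
Let $v_j$ be the lowest value in the support of the prior. In any equilibrium, the seller's continuation payoff is at least $v_j$ at every regular information set.
\end{lemma}

If $\Pi=a$, it follows that the seller earns exactly $a$ in every equilibrium. From now on we assume $\Pi>a$.

\section{Main result}\label{sec:main}

A \emph{plan} assigns to each report $i$ a random date $\tau_i\in[0,\infty]$ and a random price $p_i\in\{v_1,\dots,v_i\}$. Define
\begin{align*}
U(i,j)&=\E\big[\one\{\tau_j=0\}(v_i-p_j)+\one\{\tau_j>0\}e^{-\tau_j}(v_i-p_j)^+\big],\\
R(t)&=\sum_i f_i\,\E\big[\one\{\tau_i>t\}\big(e^{-(\tau_i-t)}p_i-a\big)\big],\\
\Rev&=\sum_i f_i\,\E[e^{-\tau_i}p_i].
\end{align*}
Here $U(i,j)$ is the payoff of type $i$ from reporting $j$ when she can refuse any sale after date $0$. The quantity $R(t)$ is the seller's gain at date $t$ from continuing with the plan rather than collecting $a$ from every remaining buyer. A plan is \emph{incentive compatible} if $U(i,i)\ge U(i,j)$ for all $i,j$. It is \emph{feasible} if in addition $R(t)\ge0$ for all $t\ge0$. Let
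\begin{equation}\label{eq:opt}\tag{OPT}
W=\max\{\Rev:\ \text{the plan is feasible}\}.
\end{equation}
This program is linear in the laws of the pairs $(\tau_i,p_i)$.

\paragraph{A plan with a deadline:} Let $p$ be a monopoly price and $Q$ the probability that $v\ge p$, so that $\Pi=pQ$. Put
\begin{equation}\label{eq:param}
\alpha=\frac ap,\qquad \gamma=\frac{a}{p-a},\qquad \rho=\frac{Q(1-\alpha)}{\alpha(1-Q)}>1,\qquad T^*=(1-\alpha)\log\rho .
\end{equation}
Buyers with values below $p$ trade at the deadline $T^*$ and pay $a$. Some of the others trade at date $0$, at a discount that pays their information rent. The rest pay $p$, at random dates chosen so that the mass of unserved buyers at $t<T^*$ is $(1-Q)e^{\gamma(T^*-t)}$. At this speed, the premium $p-a$ just covers the interest that the seller forgoes by not clearing the market.

An equilibrium or a plan determines, for each value, a law of the trading date. We call this list its \emph{timing}, and give timings the topology of weak convergence on $[0,\infty]$.

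\begin{theorem}\label{thm:main}
An equilibrium exists for every $\delta$. As $\delta\to1$, in the Hausdorff metric:
\begin{enumerate}
\item the set of equilibrium timings converges to the set of timings of feasible plans;
\item the set of the seller's equilibrium payoffs converges to $[a,W]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bounds}
With the notation in \eqref{eq:param},
\[
\Pi\;>\;W\;\ge\;p\big[1-(1-Q)\rho^{\alpha}\big]\;\ge\;\Pi-a\log(\Pi/a).
\]
In particular, $W>a$ and $W\ge(1-1/e)\Pi$. With two values the deadline plan is optimal, and $W=p[1-(1-Q)\rho^\alpha]$. The infimum of $W/\Pi$ over all distributions is $1-1/e$.
\end{corollary}

The loss from limited commitment is thus at most $a\log(\Pi/a)$, whatever the number of values. It vanishes with the gap between the lowest value and the seller's cost.

\section{Auxiliary program: revenue maximization with a floor}\label{sec:opt}

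\subsection{Derivation of the program}

Given dates $\tau_i$, write $X_i=\E e^{-\tau_i}$, $X_0=0$, and $x_i(t)=\E[e^{-\tau_i}\one\{\tau_i\le t\}]$. When $X_1\le\dots\le X_n$, define the convex \emph{tariff} $P$ on $[0,X_n]$ by $P(0)=0$ and slope $v_l$ on $[X_{l-1},X_l]$.

\begin{lemma}\label{lem:tariff}
If $X_1\le\dots\le X_n$, there are prices that make the plan incentive compatible and satisfy
\[
\E[e^{-\tau_i}p_i]=P(X_i),\qquad \E[e^{-\tau_i}p_i\one\{\tau_i>t\}]=P(X_i)-P(x_i(t)).
\]
\end{lemma}

\begin{proof}
Weight the realizations of $\tau_i$ by $e^{-\tau_i}$ and order them by date, breaking ties with an independent uniform variable. This identifies them with the interval $(0,X_i]$. Charge $v_l$ on $(X_{l-1},X_l]$, and $v_1$ if $\tau_i=\infty$. The two identities follow. Prices rise with the date, so type $i$ who reports $j$ buys an initial segment $(0,x]$. Hence $U(i,j)=v_ix-P(x)\le v_iX_i-P(X_i)=U(i,i)$.
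\end{proof}

\begin{prop}\label{prop:upper}
For every equilibrium there is an incentive compatible plan with the same timing, with revenue at least the seller's payoff, and with $R(t)\ge-(1-\delta)a$ for all $t$.
\end{prop}

\begin{proof}
Let $\tau_i$ be the trading date of type $i$ and $y_i$ her expected discounted payment. Let $x_i^k$ and $y_i^k$ be the parts of $X_i$ and $y_i$ that accrue before period $k$. Type $l$ can imitate type $i$ before period $k$ and reject from then on, so
\[
v_lX_l-y_l\ \ge\ v_lx_i^k-y_i^k\qquad(0\le k\le\infty).
\]
Taking $k=\infty$ shows that $X_i$ is nondecreasing in $i$ and that $y_l-y_{l-1}\le v_l(X_l-X_{l-1})$. Now choose $l\le i$ with $x_i^k\in[X_{l-1},X_l]$. Then
\begin{equation}\label{eq:tail}
y_i-y_i^k\ \le\ y_i-y_l+v_l(X_l-x_i^k)\ \le\ P(X_i)-P(x_i^k).
\end{equation}
Use the prices of Lemma \ref{lem:tariff}. The case $k=0$ gives the claim about revenue. For $t\in[(k-1)\Delta,k\Delta)$ we have $x_i(t)=x_i^k$. Let $M$ be the probability of no sale before period $k$. Lemma \ref{lem:floor} gives $\sum_if_i(y_i-y_i^k)\ge\delta^kaM$. By \eqref{eq:tail}, $R(t)\ge(e^t\delta^k-1)aM\ge-(1-\delta)a$.
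\end{proof}

The proof uses only the buyer's freedom to imitate and leave, and the seller's floor. It therefore applies to any selling procedure with these two properties.

\subsection{Properties of the feasible set}

Call a plan \emph{strict} if there are $T<\infty$ and $\sigma>0$ such that
\[
\tau_i\le T\ \text{ for all }i,\qquad U(i,i)\ge U(i,j)+\sigma\ \text{ for }i\ne j,\qquad R(t)\ge\sigma\ \text{ for }t\in[0,T).
\]

\begin{lemma}\label{lem:feasible}
\textup{(i)} A weak limit of incentive compatible plans along which $\liminf R(t)\ge0$ for each $t$ is feasible. The feasible set is compact and convex, and its revenues fill $[a,W]$. \textup{(ii)} Every feasible plan is a weak limit of strict plans.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}: key steps}\label{sec:proof}

\subsection{Equilibria in which the buyer reads}

In the \emph{high state} of play, the seller believes that the value is $b$ and posts the price $b$ forever. After any offer, the buyer takes a fixed action that maximizes her current payoff, and she accepts the price $b$ if her value is $b$. Every type then has continuation payoff zero. The seller has no profitable deviation, since any offer yields at most $\E[bq+\delta(1-q)b]\le b$.

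Call an equilibrium \emph{open} if it has four properties:
\begin{itemize}
\item The seller's strategy is pure and depends only on the public history.
\item The buyer's strategy depends only on her value and the public history.
\item At regular nodes, a buyer who participates reads any sealed message.
\item Play is in the high state at the seller's information sets that are not regular.
\end{itemize}

\begin{prop}\label{prop:exist}
For every $\delta$ and every prior $\mu$ on $\{v_1,\dots,v_n\}$, there is an open equilibrium.
\end{prop}

\begin{prop}\label{prop:coase}
Let $v_j$ be the lowest value in the support of $\mu$, and suppose $\mu_j\ge\eta>0$. Put $\varepsilon=(1-\delta)\exp\big(2b/(a\eta)\big)$. In any open equilibrium:
\begin{enumerate}
\item $\E e^{-\tau_i}\ge1-\varepsilon$ for each type $i$ in the support;
\item the seller's payoff lies in $[v_j,v_j+b\varepsilon]$;
\item the payoff of each type $i$, in the support or not, is within $b\varepsilon$ of $(v_i-v_j)^+$.
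\end{enumerate}
\end{prop}

An open equilibrium thus acts like an immediate offer at the lowest value in the support. We use it both to deter the seller and to carry out sales after date $0$.

\subsection{An assessment with passwords}\label{sec:pass}

Fix a strict plan with constants $T$ and $\sigma$, and fix $\eta\in(0,1/4)$ with $\eta b<\sigma/4$. Put
\[
K=\lceil T/\Delta\rceil,\qquad \beta=(1-\delta)^2,\qquad \chi=(1-\delta)^3,\qquad N=\lceil(1-\delta)^{-4}\rceil .
\]

\paragraph{Tickets:} Choose a probability distribution $w$ with full support on $\{1,\dots,K\}$ such that $2w(k)\ge\sum_if_i\Pr(\lceil\tau_i/\Delta\rceil=k)$. Report $i$ is treated as follows.
\begin{itemize}
\item With probability $1-\eta$, draw $(\tau_i,p_i)$. If $\tau_i=0$, sell at $p_i$. Otherwise issue the \emph{ticket} $(k,l)$, where $k=\lceil\tau_i/\Delta\rceil$ and $v_l=p_i$.
\item With probability $\eta$, issue a ticket $(k,l)$ with $k$ drawn from $w$ and $l$ uniform on $\{1,\dots,i\}$.
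\end{itemize}
Under truthful reporting, let $\mu^{k,l}$ be the distribution of the value given ticket $(k,l)$. Let $\mu^k$ be its distribution given a ticket for period $k$ or later, and let $\mu^0=f$.

Tickets for period $k$ have total probability at most $2w(k)$. Hence the lowest value under $\mu^{k,l}$ is $v_l$, the lowest value under $\mu^k$ is $a$, and each has probability at least $\eta\min_if_i/(2n)$. This bound does not depend on $\delta$ or $k$, so Proposition \ref{prop:coase} applies uniformly. Fix an open equilibrium for each of these beliefs.

\paragraph{Passwords:} A \emph{claim} in period $k$ is an index $l$. A claim $l\ge1$ means ``my ticket is $(k,l)$.'' The claim $l=0$, available when $k<K$, means ``my ticket is for a later period.'' A \emph{codebook} assigns to each period and claim an independent password $c(k,l)$, uniform on $\{1,\dots,N\}$. A \emph{receipt} lists a ticket and the passwords of those claims that the ticket makes true. We encode receipts as elements of a finite cyclic group $G$.

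\paragraph{Period 0:} The input is a report $i$ and a key $g\in G$. The mechanism draws a codebook and treats the report as above. If there is no sale, there is no payment, the sealed message is the codebook, and the open message is $g$ plus the receipt. After a sale the messages are constant.

The buyer reports truthfully, draws $g$ uniformly, and does not read. She recovers her receipt by subtracting $g$. Given no sale, what the seller sees is independent of her value and her ticket.

\paragraph{Periods $k=1,\dots,K$:} While he is waiting, the seller offers the following mechanism, which has no sealed part. The input is a claim $l$ and a password, and the open message repeats it. With $v_0=0$, the good is delivered with probability $\chi v_l$ and the payment is $\chi v_l^2/2-\beta$. These small stakes remove the temptation to guess a password from a buyer who has no rent to lose.

The buyer sends her true claim and its password. If the password is correct and $l=0$, the seller keeps waiting. If it is correct and $l\ge1$, the open equilibrium for $\mu^{k,l}$ begins in the next period.

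\paragraph{Deviations:} The seller moves to the high state if the buyer reads in period $0$, rejects one of these mechanisms, or sends a wrong password. If he makes a different offer in period $0$, or in a period $k$ in which he is waiting, the players follow the open equilibrium for $\mu^k$ and treat that offer as its first. They ignore the codebook and the receipt from then on.

\begin{prop}\label{prop:impl}
For all $\delta$ close enough to $1$, this description extends to an equilibrium. As $\delta\to1$ and then $\eta\to0$, its timing and the seller's payoff converge to the timing and revenue of the plan.
\end{prop}

\subsection{Characterization of the limit sets}

Existence is Proposition \ref{prop:exist}. Take any sequence of equilibria with $\delta\to1$. By Proposition \ref{prop:upper} and Lemma \ref{lem:feasible}(i), every limit point of their timings is the timing of a feasible plan, and every limit point of the seller's payoffs is at most $W$. By Lemma \ref{lem:floor}, these payoffs are at least $a$.

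Conversely, by Lemma \ref{lem:feasible}(ii) and Proposition \ref{prop:impl}, the timing and revenue of any feasible plan are approximated to any accuracy by an equilibrium, for all $\delta$ close enough to $1$. The revenues of feasible plans fill $[a,W]$. Since the spaces involved are compact, Hausdorff convergence follows. \qed

\section{Conclusions}\label{sec:concl}

Once the buyer may leave a message unread, limited commitment imposes a single restriction on a patient seller: he must always expect at least the lowest value from each remaining buyer. That restriction costs him at most a fraction $1/e$ of the monopoly profit. The Coasian outcome remains an equilibrium, and the threat of it sustains the others.

Two questions remain open. First, we have not characterized the game with a continuum of values, either with optional or with compulsory reading. Our bounds on $W$ do not depend on $n$, but the required patience does. Second, if the seller could forbid reading, Lemma \ref{lem:floor} and the upper bound $W$ would hold with the same proofs. The open equilibria would no longer be available, however, and we do not know whether $W$ would be attained.

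\section*{References}
{\small
Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a theory of discounted repeated games with imperfect monitoring,'' \emph{Econometrica}, 58, 1041--1063.

Attar, A., L. Bozzoli, and R. Strausz (2025): ``Mediated renegotiation,'' TSE Working Paper 24-1522.

Ausubel, L., and R. Deneckere (1989): ``Reputation in bargaining and durable goods monopoly,'' \emph{Econometrica}, 57, 511--531.

Bester, H., and R. Strausz (2007): ``Contracting with imperfect commitment and noisy communication,'' \emph{Journal of Economic Theory}, 136, 236--259.

Brzustowski, T., A. Georgiadis-Harris, and B. Szentes (2023): ``Smart contracts and the Coase conjecture,'' \emph{American Economic Review}, 113, 1334--1359.

Coase, R. (1972): ``Durability and monopoly,'' \emph{Journal of Law and Economics}, 15, 143--149.

Doval, L., and V. Skreta (2022): ``Mechanism design with limited commitment,'' \emph{Econometrica}, 90, 1463--1500.

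Doval, L., and V. Skreta (2024): ``Optimal mechanism for the sale of a durable good,'' \emph{Theoretical Economics}, 19, 865--915; arXiv:1904.07456.

Feinberg, Y., and A. Skrzypacz (2005): ``Uncertainty about uncertainty and delay in bargaining,'' \emph{Econometrica}, 73, 69--91.

Forges, F. (1990): ``Universal mechanisms,'' \emph{Econometrica}, 58, 1341--1364.

Fudenberg, D., D. Levine, and J. Tirole (1985): ``Infinite-horizon models of bargaining with one-sided incomplete information,'' in \emph{Game-Theoretic Models of Bargaining}, ed. A. Roth, Cambridge University Press.

Gul, F., H. Sonnenschein, and R. Wilson (1986): ``Foundations of dynamic monopoly and the Coase conjecture,'' \emph{Journal of Economic Theory}, 39, 155--190.

Hart, S. (1985): ``Nonzero-sum two-person repeated games with incomplete information,'' \emph{Mathematics of Operations Research}, 10, 117--153.

Kreps, D., and R. Wilson (1982): ``Sequential equilibria,'' \emph{Econometrica}, 50, 863--894.

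Liu, Q., K. Mierendorff, X. Shi, and W. Zhong (2019): ``Auctions with limited commitment,'' \emph{American Economic Review}, 109, 876--910.

Lomys, N., and T. Yamashita (2022): ``A mediator approach to mechanism design with limited commitment,'' working paper; abstract in \emph{Proceedings of the 23rd ACM Conference on Economics and Computation}, 334.

Rivest, R. (1999): ``Unconditionally secure commitment and oblivious transfer schemes using private channels and a trusted initializer,'' manuscript, MIT.

Simon, L., and W. Zame (1990): ``Discontinuous games and endogenous sharing rules,'' \emph{Econometrica}, 58, 861--872.

Whitmeyer, M. (2026): ``More goods means more commitment,'' arXiv:2610.18581.
\par}

\appendix

\section{Omitted proofs from Sections \ref{sec:model}--\ref{sec:opt}}

\begin{proof}[Proof of Lemma \ref{lem:floor}]
Let $\underline r$ be the infimum of the seller's continuation payoffs over regular information sets. He can refuse to trade, so $\underline r\ge0$. Suppose $\underline r<v_j$, and choose $p$ with $\underline r<p<(1-\delta)v_j+\delta\underline r$.

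Fix a public history. Let $\mathcal R$ be the finite set of regular nodes that follow it after the seller posts $p$ and the buyer rejects. Suppose $\mathcal R$ is nonempty. Normalize the weights that define the beliefs to sum to one on $\mathcal R$, and let $\pi$ be a limit point.

Regularity is a property of the buyer's own history. So $\pi$, conditioned on any buyer history of positive $\pi$-probability, is her belief when she rejected. The set $\mathcal R$ also contains all regular nodes of each information set of the seller that it meets. So $\pi$, conditioned on any such set of positive $\pi$-probability, is his belief.

Let $u$ and $r$ be the players' expected continuation payoffs under $\pi$. Then $r\ge\underline r$ and $u+r\le\E_\pi v$. Since rejection was optimal, $\delta u\ge\E_\pi v-p$. Hence $p\ge(1-\delta)\E_\pi v+\delta\underline r\ge(1-\delta)v_j+\delta\underline r$, a contradiction.

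Thus the price $p$ is accepted at every regular node. This gives $\underline r\ge p$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:feasible}]
(i) Plans form a compact convex set of laws. Both $\Rev$ and $U(i,i)$ are continuous, and
\[
U(i,j)=\E[e^{-\tau_j}(v_i-p_j)^+]-\E[\one\{\tau_j=0\}(p_j-v_i)^+]
\]
is lower semicontinuous. Along a convergent sequence, $R(t)$ converges whenever $t$ is not an atom of the limit dates, and $R$ is right-continuous. This proves the claims about limits and compactness. The constraints are linear, so the feasible set is convex. Finally, $\Rev\ge a+R(0)$, and immediate sale at $a$ is feasible.

(ii) We mix the given plan with two others.

\emph{A feasible plan with strict incentives.} Choose $k$ with $v_kQ_k=\Pi$, and $\theta\in(0,1)$ with $(1-\theta)\Pi>a$. Let $e^{-t_0}=1-\theta$. For $\pi_1\ge\dots\ge\pi_n$, let $\tau_i=t_0$ with probability $\pi_i$ and $\tau_i=0$ otherwise. Use the prices of Lemma \ref{lem:tariff}. Then $R$ is nondecreasing on $[0,t_0)$ and zero afterwards, and
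\[
R(0)=\sum_if_i\big[P(1-\theta\pi_i)-P(1-\pi_i)-a\pi_i\big]
\]
is continuous in $(\pi_i)$. When $\pi_i=1$ for $i<k$ and $\pi_i=\theta$ for $i\ge k$, it equals $\theta[(1-\theta)\Pi-a]>0$. So we can choose $1>\pi_1>\dots>\pi_n>0$ with $R(0)>0$.

With positive probability, each report $j\ge2$ now leads to a sale at date $0$ at price $v_1$. With positive probability it leads to a sale at date $t_0$ at price $v_j$. For small $\zeta>0$, raise the former price to $v_j$ often enough to add $(j-1)\zeta$ to the expected payment. Lower the latter price to $v_{j-1}$ often enough to subtract $2(j-1)\zeta$ from the expected discounted payment.

This changes $U(i,j)$ by $(j-1)\zeta$ if $i\ge j$, and by $-(j-1)\zeta$ if $i<j$. The resulting plan $\mathcal A$ therefore has $U(i,i)\ge U(i,j)+\zeta$ for $i\ne j$. It has $R\ge0$ when $\zeta$ is small.

\emph{A plan with a strict floor.} Choose $\lambda$ with $b\lambda/(1+\lambda)>a$, and let $\xi$ be exponential with rate $\lambda$. In plan $\mathcal B_T$, type $n$ pays $b$ at date $\min\{\xi,T\}$, and the other types pay $a$ at date $0$. Its incentive constraints fail by at most $b$, and for $t<T$
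\[
R(t)\ge f_ne^{-\lambda T}\Big(\frac{b\lambda}{1+\lambda}-a\Big)>0 .
\]

\emph{The mixture.} Given a small $\kappa>0$, choose $T\ge t_0$ with $be^{-T}\le\kappa\zeta/4$. In the given plan, replace each $\tau_i$ by $\min\{\tau_i,T\}$. This preserves $R\ge0$, does not lower $U(i,i)$, and raises $U(i,j)$ by at most $be^{-T}$. Now put weight $\kappa$ on $\mathcal A$, weight $\kappa\zeta/(4b)$ on $\mathcal B_T$, and the rest on the truncated plan. The incentive constraints hold with slack $\kappa\zeta/2$, and $R$ is bounded away from zero on $[0,T)$. The mixture converges to the given plan as $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
\emph{The deadline plan.} Let $J(t)=(1-Q)e^{\gamma t}+Qe^{-t}$. Its minimizer is $T^*$, and
\[
J(T^*)=\frac{(1-Q)\rho^\alpha}{1-\alpha}\le J(0)=1 .
\]
Values below $p$ trade at $T^*$. For the other values, let $\Pr(\tau_i>t)=(1-Q)(e^{\gamma(T^*-t)}-1)/Q$ on $[0,T^*]$. The inequality $J(T^*)\le1$ says that these values trade at date $0$ with probability at least $e^{-T^*}$. Lemma \ref{lem:tariff} therefore applies, and their later sales all take place at price $p$.

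The unserved mass at $t<T^*$ is $M(t)=(1-Q)e^{\gamma(T^*-t)}$. Since $p\gamma/(1+\gamma)=a$, the continuation revenue is
\[
\int_t^{T^*}e^{-(s-t)}p\gamma M(s)\,ds+e^{-(T^*-t)}a(1-Q)=aM(t).
\]
Hence $R\equiv0$ and the plan is feasible. Its revenue is
\[
p(1-M(0))-Q(p-a)e^{-T^*}+aM(0)=p-(p-a)J(T^*)=p[1-(1-Q)\rho^\alpha].
\]

For fixed $\alpha$, the bracket equals $\alpha$ at $Q=\alpha$. Its derivative in $Q\ge\alpha$ is $(1-\alpha/Q)\rho^\alpha\ge1-\alpha/Q$. So it is at least $Q-\alpha\log(Q/\alpha)$, which gives the last inequality of the corollary. The two consequences follow from $\log x<x-1$ and $\log x\le x/e$ for $x=\Pi/a>1$.

\emph{Upper bounds.} Take a feasible plan. The incentive constraints give $X_1\le\dots\le X_n$ and $\E[e^{-\tau_i}p_i]\le P(X_i)$, as in the proof of Proposition \ref{prop:upper}. Hence
\begin{equation}\label{eq:static}
\Rev\le\sum_l(X_l-X_{l-1})v_lQ_l .
\end{equation}
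Let $\bar\alpha=a/b$ and $\bar\gamma=a/(b-a)$. For a finite date $\tau$ and a price $z$,
\[
\int_0^\tau e^{\bar\gamma t}\big(e^{-(\tau-t)}z-a\big)\,dt=(b-a)\Big[\frac zb\big(e^{\bar\gamma\tau}-e^{-\tau}\big)-e^{\bar\gamma\tau}+1\Big].
\]
Truncate the dates at a finite horizon, which preserves $R\ge0$. Integrate $e^{\bar\gamma t}R(t)$ over $t$, using $p_1=a$ and $p_i\le b$. Letting the horizon grow gives
\begin{equation}\label{eq:dual}
\sum_{i\ge2}f_iX_i+f_1\E\big[\bar\alpha e^{-\tau_1}+(1-\bar\alpha)e^{\bar\gamma\tau_1}\big]\le1 .
\end{equation}
In particular, $X_1>0$. Applied to an optimal plan, \eqref{eq:static} gives $W\le aX_1+\Pi(1-X_1)<\Pi$.

If $n=2$, then $p=b$ and $Q=f_2$. Combining \eqref{eq:static} and \eqref{eq:dual},
\[
\Rev\le bf_2X_2+(a-bf_2)X_1\le b-(b-a)\E J(\tau_1)\le b-(b-a)J(T^*).
\]
So the deadline plan is optimal. Finally, take $b=1$ and $a=Q/e$, and let $Q\to0$. Then $\rho\to e$ and $W/\Pi=[1-(1-Q)\rho^{Q/e}]/Q\to1-1/e$.
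\end{proof}

\section{Open equilibria}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use self-generation (Abreu, Pearce, and Stacchetti, 1990), selecting continuation payoffs jointly with the buyer's response (Simon and Zame, 1990). As in Hart (1985), the payoff assigned to a type of probability zero is only an upper bound.

Let $C=(b+B)/(1-\delta)$ and $\mathcal K=[0,C]^n\times[-C,C]$. A point $(u,r)\in\mathcal K$ lists the payoffs of the buyer's types and of the seller. Call a correspondence $E$ from beliefs to $\mathcal K$ \emph{admissible} if it has a closed graph and nonempty convex values.

\emph{Direct mechanisms.} Consider the compact set of tuples $(\mu',q,x,u',r')$, where $(q,x)$ is an allocation and $(u',r')\in E(\mu')$. Let $\Phi_E(\mu)$ consist of the points $(u,r)\in\mathcal K$ for which some probability measure $\nu$ on this set satisfies
\begin{gather*}
\int\mu'\,d\nu=\mu,\qquad \int\big(x+\delta(1-q)r'\big)\,d\nu=r,\\
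\int\mu_j'\big(v_iq-x+\delta(1-q)u_i'\big)\,d\nu\le\mu_ju_i\quad\text{for all }i,j,\text{ with equality if }i=j .
\end{gather*}
The correspondence $\Phi_E$ has a closed graph and convex values. By Carath\'eodory's theorem, $\nu$ can be taken to have finite support.

It then defines a mechanism with no sealed part. The inputs are the types in the support of $\mu$. Input $j$ produces the tuple $\omega=(\mu',q,x,u',r')$ with probability $\nu(\omega)\mu_j'/\mu_j$, and the open message names $\omega$. Under truthful reporting, the posterior after $\omega$ is $\mu'$.

\emph{Responses to an arbitrary mechanism.} Given a mechanism $\mathbf M$, restrict the buyer to rejecting, or to sending an input and reading. There are finitely many public outcomes $o$. A \emph{response} consists of a mixed action for each type and, for each $o$, a belief $\mu^o$ and a point $(u^o,r^o)\in E(\mu^o)$. The beliefs must obey Bayes' rule at outcomes of positive probability. Each type $i$ must maximize the expectation of $v_iq-x+\delta(1-q)u_i^o$.

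Each of these three requirements defines a correspondence with a closed graph and nonempty convex values, so Kakutani's theorem gives a response. Let $\Psi_E(\mu,\mathbf M)$ be the set of payoff vectors of responses. It has a closed graph in $\mu$. Taking $\nu$ to be the distribution of the outcome shows that $\Psi_E(\mu,\mathbf M)\subseteq\Phi_E(\mu)$.

\emph{A fixed point.} Let $\Gamma(E)(\mu)$ be the set of $(u,r)\in\Phi_E(\mu)$ such that, for every $\mathbf M$, some point of $\Psi_E(\mu,\mathbf M)$ gives the seller at most $r$. This set is convex and contains the maximizers of $r$ over $\Phi_E(\mu)$. The graph of $\Gamma(E)$ is closed. So $\Gamma$ preserves admissibility, and it is monotone under inclusion.

The family of admissible $E$ with $\Gamma(E)\subseteq E$ contains $E\equiv\mathcal K$. It is closed under $\Gamma$ and under intersections of chains. By Zorn's lemma it has a minimal element, which must satisfy $\Gamma(E)=E$.

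\emph{Strategies.} Besides the high state, the states are the triples $(\mu,u,r)$ with $(u,r)\in E(\mu)$. Start at any such triple for the given prior. In state $(\mu,u,r)$ the seller offers the corresponding direct mechanism, and the types in the support of $\mu$ participate and report truthfully. After any other offer, they play a response that gives him at most $r$. Outcomes of positive probability lead to the states assigned to them. All other outcomes, including a failure to read, lead to the high state. Types outside the support of $\mu$ play a best reply to the seller's strategy that depends only on the public history. One exists because they face a discounted problem with finitely many actions.

The high state gives every type zero, and all assigned payoffs $u_i$ are nonnegative. Iterating the constraints, and using bounded payoffs and discounting, no strategy gives type $i$ more than her assigned payoff, either in a state or in a response. Types in the support obtain exactly that payoff, because they reach only outcomes at which they remain in the support. Likewise the seller obtains $r$, and he has no profitable one-shot deviation.

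\emph{Beliefs.} Give each action or value of positive probability a weight equal to that probability. Among those of probability zero, give weight $\epsilon$ to the seller's offers, to the actions of type $n$, and to the value $v_n$. Give weight $e^{-1/\epsilon}$ to the rest, and let $\epsilon\to0$.

By induction, an information set of the seller is regular exactly when play is not in the high state, and his belief about the value is then $\mu$. Every information set contains a node of type $n$, since she can imitate any other type. At one that is not regular, every node of another type carries a factor $e^{-1/\epsilon}$. The limit belief is then concentrated on $b$, as the high state requires.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coase}]
Consider the public histories $h$ that type $j$ reaches with positive probability with the good unsold. Let $\mu(h)$ be the seller's belief and $u_i(h)$ the continuation payoff of type $i$. Let $D_i(h)$ be one minus her expected discount factor from $h$ to the sale. Write $D=D_j$ and
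\[
L(h)=\sum_i(v_i-v_j)\frac{\mu_i(h)}{\mu_j(h)}\ge0 .
\]

\emph{Step 1: the seller's floor.} By imitation, $u_i\ge u_j+(v_i-v_j)(1-D)$. The seller's payoff is the surplus less the buyer's payoff, and Lemma \ref{lem:floor} bounds it from below. So at every $h$,
\begin{equation}\label{eq:account}
v_j\ \le\ \text{seller's payoff}\ \le\ v_j-u_j+D\sum_i\mu_i(v_i-v_j)-\sum_i\mu_iv_iD_i .
\end{equation}
For a history $h'$ that follows $h$ after $m\ge1$ periods, put $\omega(h,h')=(1-\delta)\delta^{m-1}\Pr_j(h'\mid h)$. Then $\sum_{h'}\omega(h,h')=D(h)$. The same formula holds for $D_i$ with $\Pr_i$ in place of $\Pr_j$. Keeping only the histories that type $j$ reaches and applying Bayes' rule,
\[
\frac{\mu_i(h)}{\mu_j(h)}D_i(h)\ \ge\ \sum_{h'}\omega(h,h')\frac{\mu_i(h')}{\mu_j(h')} .
\]
Divide \eqref{eq:account} by $\mu_j(h)$. Using $u_j\ge0$ and $\sum_iv_i\mu_i/\mu_j\ge L+v_j$, we get
\begin{equation}\label{eq:drift}
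\sum_{h'}\omega(h,h')\big(L(h')+v_j\big)\le D(h)L(h).
\end{equation}
Define a Markov chain that starts at the initial history $h_0$, moves from $h$ to $h'$ with probability $\omega(h,h')/D(h)$, and stops when $D=0$. By \eqref{eq:drift}, each step lowers $L$ by at least $v_j$ in expectation. The expected number of steps is therefore at most $L(h_0)/v_j\le b/(a\eta)$.

\emph{Step 2: long delay requires many steps.} Let $Y=D+1-\delta$, and fix $h$ with $D(h)>0$. Any $h'$ and its successors together have $\omega(h,\cdot)$-weight at most $\Pr_j(h'\mid h)Y(h')$. Sum this over the first histories after $h$ at which $Y\le y$. They are disjoint events, so one step of the chain satisfies $\Pr(Y(h')\le y)\le y/D(h)$ for every $y>0$.

Thus $Y(h')$ stochastically dominates the uniform distribution on $[0,D(h)]$, and $\E\log Y(h')\ge\log D(h)-1$. Put $\psi=\log(Y/(1-\delta))$. This function is bounded, nonnegative, and zero when the chain stops. We claim that
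\[
\E\,\psi(h')\ge\psi(h)-2 .
\]
If $D(h)\ge1-\delta$, this follows from $Y(h)\le2D(h)$. Otherwise it follows from $\psi(h)<\log2$.

Consequently $\psi(h_0)$ is at most twice the expected number of steps. By Step 1, $D(h_0)\le(1-\delta)e^{\psi(h_0)}\le\varepsilon$.

\emph{Step 3: payoffs.} Mutual imitation gives $D_i\le D$ for $i\ge j$, which proves part 1. Inequality \eqref{eq:account} gives part 2 and $u_j\le b\varepsilon$. For $i\ge j$, imitation in both directions gives $(v_i-v_j)(1-\varepsilon)\le u_i\le u_j+v_i-v_j$. For $i<j$ it gives $0\le u_i\le u_j$. This proves part 3.
\end{proof}

\section{The assessment with passwords is an equilibrium}

We prove Proposition \ref{prop:impl}. The plan and $\eta$ are fixed. Terms $o(1)$ vanish as $\delta\to1$, uniformly over periods, tickets, and values.

\subsection{Completing the assessment}

Say that the buyer \emph{cheats} if she does one of two things. She misreports to the prescribed period-$0$ mechanism without reading. Or she makes a false claim in a prescribed mechanism while the seller is waiting.

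A buyer who has not cheated knows whether each password she has sent was correct. She therefore knows whether the seller is waiting, in an open equilibrium, or in the high state, and she acts as described in Section \ref{sec:pass}. A buyer who has cheated takes, at each history, an action that attains her optimal continuation value. Such actions exist because her actions are finite and payoffs are bounded and discounted. Her beliefs depend only on the seller's weights and on chance, so this definition is not circular.

Give weight $\epsilon$ to the seller's zero-probability offers. Give weight $\epsilon$ also to the zero-probability actions of type $n$, other than cheating. All other zero-probability actions have weight $e^{-1/\epsilon}$, and the remaining actions have their probabilities as weights. Each node's weight is a constant times a monomial in $\epsilon$ and $e^{-1/\epsilon}$, so beliefs converge as $\epsilon\to0$.

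An information set of the seller is regular exactly when he is not in the high state. Bayes' rule then gives the belief $\mu^k$ while he waits in period $k$, the belief $\mu^{k,l}$ after a verified claim $l\ge1$, and the prescribed beliefs within each open equilibrium.

Every information set of the seller contains a node at which type $n$ has not cheated. Indeed, under truthful reporting she receives every ticket with positive probability, and some key matches any open message. Some ticket makes true all the claims that he has seen while waiting. A wrong password can be explained by her knowingly attaching it to a true claim.

In the high state, every node of another type, and every node with cheating, carries a factor $e^{-1/\epsilon}$. The seller thus believes that he faces type $n$, and that she knows he is in the high state. His prescribed behavior there is optimal.

Within an open equilibrium, the seller assigns probability one to buyers whose future play depends only on their value and the public history. His own future play does not depend on the codebook. So his strategy, and that of a buyer who has not cheated, remain optimal there.

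It remains to rule out one-shot deviations in period $0$ and in the waiting periods.

\subsection{The buyer's sequential rationality}

In a waiting period, claim $l$ gives type $i$ the current payoff
\[
\beta+\frac\chi2\big(v_i^2-(v_i-v_l)^2\big).
\]
The discounted sum of such payoffs, and of the associated payments, is $o(1)$ in absolute value under any strategy. By Proposition \ref{prop:coase}, no strategy yields the buyer more than $2b$ from any waiting period when $\delta$ is close to $1$.

The password of a false claim is uniform given her information. A first false claim is therefore accepted with probability $1/N$, and otherwise leaves her a continuation payoff of zero. Let $d=\min_{1\le l\le n}(v_l-v_{l-1})$. Consider a truthful reporter of type $i$ in period $k$. Her ticket $(k',l)$ has $k'\ge k$ and $l\le i$, and there are three cases.
\begin{enumerate}
\item If $k'>k$, obedience yields at least $\beta+\delta\beta$. A false claim yields at most $\beta+\chi b^2/2+2b/N$, which is smaller because $\chi$ and $1/N$ are $o(\beta)$.
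\item If $k'=k$ and $l=i$, a false claim loses at least $\chi d^2/2$ now. It gains at most $2b/N=o(\chi)$ later.
\item If $k'=k$ and $l<i$, obedience yields at least $d-o(1)$, and a false claim yields $o(1)$.
\end{enumerate}
Rejecting, or attaching a wrong password to the true claim, does no better than obedience.

Now consider period $0$. The key has no effect on the buyer's payoff. With ticket $(k,l)$, type $i$ obtains at most $\delta^{k+1}(v_i-v_l)^++o(1)$ under any strategy, since she reaches any other open equilibrium with probability at most $1/N$. If $l\le i$, obedience attains this bound up to $o(1)$.

A ticket drawn from the plan has $\tau\le(k+1)\Delta\le\tau+2\Delta$. So truthful reporting yields at least $(1-\eta)U(i,i)-o(1)$. A report $j\ne i$ yields at most $(1-\eta)U(i,j)+\eta b+o(1)$. The difference is at least $\sigma/2-o(1)$, which is positive for $\delta$ close to $1$.

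Reading leaves the current payoff unchanged and reduces the continuation payoff to zero, so it is not profitable. Rejection yields zero, and is not profitable either.

\subsection{The seller's sequential rationality}

A deviation in period $0$, or in a waiting period $k$, is a first offer in the open equilibrium for $\mu^k$. By Proposition \ref{prop:coase}, it yields at most $a+o(1)$.

Suppose the seller conforms in a waiting period $k$. Let $M\le1$ be the probability of reaching it, let $r$ be his continuation payoff, and put $t=(k-1)\Delta<T$. A ticket $(k',l)$ with $k'\ge k$ brings him at least $\delta^{k'+1-k}v_l-o(1)$. For tickets drawn from the plan, $k'\ge k$ is equivalent to $\tau>t$, and $\delta^{k'+1-k}\ge\delta e^{-(\tau-t)}$. The other tickets have probability at most $\eta$. Hence
\[
M(r-a)\ \ge\ (1-\eta)R(t)-\eta a-o(1)\ \ge\ \sigma/2-o(1).
\]
So $r\ge a+\sigma/4$ for $\delta$ close to $1$, and no deviation pays.

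In period $0$, Proposition \ref{prop:coase} shows that his payoff is within $\eta b+o(1)$ of $\Rev$. Since $\Rev\ge a+R(0)\ge a+\sigma$, no deviation pays there either. The assessment is therefore an equilibrium.

Finally, by part 1 of Proposition \ref{prop:coase}, the time between a verified claim $l\ge1$ and the sale converges to zero in probability. Outside an event of probability $\eta$, the trading date of type $i$ thus converges to $\tau_i$. Letting $\eta\to0$ completes the proof. \qed

\end{document}
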